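# Two-dimensional threshold scattering without resolvent expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard, Tiedra de Aldecoa and Zhang proved that the scattering matrix of $-\Delta+V$ on $\mathbb R^2$ tends to the identity at zero energy, whatever the threshold obstructions. They also derived a formula for the wave operators when there is no p-resonance. They assume $|V(x)|\le C\langle x\rangle^{-\rho}$ with $\rho>11$ and rely on the Jensen–Nenciu expansion. We prove both theorems without expanding the perturbed resolvent, by pairing the Lippmann–Schwinger equation with two vectors. The argument needs only $\rho>4$. A short supplement extends both theorems to $\rho>2$, which is sharp for the first.

## 1. Results and earlier work

Let $V$ be real and measurable on $\mathbb R^2$, with $|V(x)|\le C\langle x\rangle^{-\rho}$. Put $H_0=-\Delta$ and $H=H_0+V$ in $\mathcal H=L^2(\mathbb R^2)$, and
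$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad S=W_+^*W_- .$$
Let $S(\lambda)$ be the scattering matrix, acting in $\mathfrak h=L^2(\mathbb S^1)$. Let $A$ be the generator of dilations, $(e^{itA}f)(x)=e^tf(e^tx)$. A *p-resonance* is a distributional solution of $H\psi=0$ that lies in $L^p$ for some $p\in(2,\infty)$ but not in $L^2$.

**Theorem A.** *If $\rho>2$, then $\|S(\lambda)-1\|=O(1/|\log\lambda|)$ as $\lambda\searrow0$.*

**Theorem B.** *If $\rho>2$ and $H$ has no p-resonance, then*
$$W_--1=\tfrac12\big(1+\tanh(\pi A/2)\big)(S-1)+K$$
*with $K$ compact. The function $\lambda\mapsto S(\lambda)-1$ is compact-valued, norm continuous, and vanishes at $0$ and $\infty$.*

These contain the two main results of Richard, Tiedra de Aldecoa and Zhang [RTZ, Theorems 1.1 and 1.3], which assume $\rho>11$. The first says that $S(\lambda)\to1$. The second says that, without p-resonances,
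$$W_--1=\tfrac12\big(1+\tanh(\pi A/2)\big)\eta(H_0)+\tfrac12\big(1+\tanh(\pi A)-i\cosh(\pi A)^{-1}\big)\widetilde\eta(H_0)+K$$
for some continuous compact-valued functions $\eta,\widetilde\eta$ that vanish at $0$ and $\infty$ and have sum $S(\cdot)-1$. Theorem B gives this with $\widetilde\eta=0$, even when $0$ is an eigenvalue.

**Earlier work.** Bollé, Gesztesy and Danneels [BGD] proved $S(\lambda)\to1$ case by case, for exponentially decaying $V$ with $\int V\ne0$. The generic logarithmic law for the scattering amplitude is studied in [KMSW]. Wave operator formulas of the above type go back to Kellendonk and Richard; see [KR]. The two-dimensional case without obstructions is in [RT2].

The proofs in [RTZ] start from the Jensen–Nenciu expansion [JN, Theorem 6.2], which is obtained by successive inversions along three nested projections. More than a dozen further lemmas and propositions then treat its terms. Alexander, Nguyen, Rennie and Richard [ANRR] later obtained the formula of Theorem B with an extra term that accounts for p-resonances. They also assume $\rho>11$, and they build on both [JN] and [RTZ]. Other threshold analyses are due to Yajima [Yaj], who treats the types of obstruction in turn with $\langle x\rangle^{\gamma}V\in L^1$, $\gamma>8$, and to Christiansen and Datchev [CD], who treat compactly supported perturbations. Both expand the perturbed resolvent.

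**What is new.** The main contribution is the proof.

- One lemma and one proposition (Section 3) replace both the Jensen–Nenciu expansion and the analysis of its terms. For Theorem A, p-resonances and zero eigenfunctions need not be distinguished.
- Compactness of $K$ follows from one Hilbert–Schmidt integral.
- To my knowledge, both theorems are new in the range $\rho>2$ with threshold obstructions allowed. Weakening $\rho>11$ was suggested in [RTZ, Remark 1.2].

Sections 2–4 give a complete proof for $\rho>4$, and hence of the two theorems of [RTZ]. Section 5 is needed only for $2<\rho\le4$. No result on the threshold behaviour of $H$ is used.

Some ingredients are familiar. The space $N$ below occurs in [JN], where the positivity behind Lemma 1 is what makes the inversion scheme stop. Our first pairing is a form of the classical Wronskian argument. A Hilbert–Schmidt bound for a difference quotient is used for rank-one perturbations in [RT1].

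## 2. Setting

Inner products are antilinear in the first variable, and $\hat f$ is the unitary Fourier transform. Constants in $\lesssim$ depend only on $V$ and on fixed exponents.

Write $V=uv^2$ with $v=|V|^{1/2}\in L^2\cap L^\infty$ and $u(x)=\pm1$. The unitary map
$$F:\mathcal H\to L^2(\mathbb R_+;\mathfrak h),\qquad (Ff)(\lambda)(\omega)=2^{-1/2}\hat f(\sqrt\lambda\,\omega),$$
diagonalises $H_0$. For $\lambda\ge0$ define $\Gamma(\lambda):\mathcal H\to\mathfrak h$ by $\Gamma(\lambda)\phi=(Fv\phi)(\lambda)$. Its kernel is $2^{-3/2}\pi^{-1}e^{-i\sqrt\lambda\,\omega\cdot x}v(x)$, so $\Gamma$ is bounded and continuous in Hilbert–Schmidt norm. Put
$$R_0(z)=(H_0-z)^{-1},\qquad R(z)=(H-z)^{-1},\qquad M(z)=u+vR_0(z)v .$$

### Standard facts

We use three textbook facts, valid for all $\rho>1$. None concerns the threshold.

**(F1)** The operators $W_\pm$ exist. For $\operatorname{Im}z>0$, $M(z)$ is invertible and
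$$R(z)=R_0(z)-R_0(z)vM(z)^{-1}vR_0(z).$$
Both $M$ and $M^{-1}$ extend norm continuously from the upper half-plane to $(0,\infty)$. This is the limiting absorption principle together with the absence of positive eigenvalues [Ag, Ka].

**(F2)** $\|M(\lambda)-u\|\to0$ as $\lambda\to\infty$ [Yaf, Proposition 7.1.2].

**(F3)** $S(\lambda)=1-2\pi i\,\Gamma(\lambda)B(\lambda)$, where $B(\lambda):=M(\lambda)^{-1}\Gamma(\lambda)^*$ [Yaf, Theorem 1.8.1].

Since $\pi\Gamma(\lambda)^*\Gamma(\lambda)=\operatorname{Im}M(\lambda)$, (F2) gives $\|\Gamma(\lambda)\|\to0$ as $\lambda\to\infty$. Thus $B(\lambda)$ and $S(\lambda)-1$ are compact, norm continuous on $(0,\infty)$, and tend to $0$ at infinity.

### The free kernel

Let $k>0$ or $k\in i\mathbb R_+$. The kernel of $R_0(k^2)$, taken as a boundary value from above when $k>0$, is $\frac i4H_0^{(1)}(k|x-y|)$. On these two rays,
$$\tfrac i4H^{(1)}_0(w)=c_0-\tfrac1{2\pi}\log w+q(w),\qquad |q(w)|\lesssim|w|^s\quad\text{for each }s\in(0,2),$$
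where $c_0$ is a constant. Indeed, $q$ is $O(|w^2\log w|)$ at $0$ and $O(\log|w|)$ at infinity. Hence
$$M(k^2)=T+\ell\,\langle v,\cdot\rangle v+E,\qquad \ell=c_0-\tfrac1{2\pi}\log k. \tag{1}$$
Here $E=E(k)$ has kernel $v(x)q(k|x-y|)v(y)$, and $T-u$ has the Hilbert–Schmidt kernel $-\frac1{2\pi}v(x)\log|x-y|\,v(y)$. In particular $T$ is self-adjoint and Fredholm.

Let $\Pi$ be the orthogonal projection onto the finite-dimensional space
$$N=\{\phi\in\mathcal H:\ T\phi=0,\ \langle v,\phi\rangle=0\}.$$
By (1), $M(k^2)\Pi=E\Pi$ and $\Pi M(k^2)=\Pi E$. The map $\phi\mapsto(T\phi,\langle v,\phi\rangle)$ is Fredholm with kernel $N$, so
$$\|(1-\Pi)\phi\|\lesssim\|T\phi\|+|\langle v,\phi\rangle|. \tag{2}$$

**Until Section 5, assume $\rho>4$.** Fix $\delta\in(0,1)$ with $\langle x\rangle^{1+\delta}v\in L^2$. The kernels then give $\|E\|_{\rm HS}\lesssim|k|^{1+\delta}$ and
$$\|\Gamma(\mu)-\Gamma(\lambda)\|_{\rm HS}\lesssim\min\big(1,|\sqrt\mu-\sqrt\lambda|\big). \tag{3}$$
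Section 3 uses only the following weaker bounds, for $|k|\le1$. The last one is the Cauchy–Schwarz inequality.
$$\|E\|+\|\Gamma(|k|^2)-\Gamma(0)\|\lesssim|k|^\delta, \tag{4a}$$
$$\|E\Pi\|+\|\Pi E\|\lesssim|k|^{1+\delta}, \tag{4b}$$
$$\|\langle x\rangle^{1+\delta}v\phi\|_{L^1}\lesssim\|\phi\|\qquad(\phi\in N). \tag{4c}$$

## 3. The threshold estimate and Theorem A

In this section $\lambda=k^2$ with $k>0$ sufficiently small, and $L=\log(1/k)$. Note that $|\ell|$ is comparable to $L$.

The key point is that $\operatorname{Re}M(\lambda)$ is positive on $N$, and exceeds $\Gamma(\lambda)^*\Gamma(\lambda)$ there by a logarithmic factor.

**Lemma 1.** *For $\phi\in N$,*
$$k^2\|\phi\|^2+L\,\|\Gamma(\lambda)\phi\|^2\lesssim\operatorname{Re}\langle\phi,M(\lambda)\phi\rangle. \tag{5}$$
*If there is no p-resonance, then also $\|\Gamma(\lambda)\phi\|\lesssim k^{1+\delta}\|\phi\|$.*

*Proof.* Let $\|\phi\|=1$, and put $f=v\phi$ and $g(\mu)=\mu^{-1/2}\|\Gamma(\mu)\phi\|$. By (4c), $\nabla\hat f$ is bounded and $\delta$-Hölder. Since $\hat f(0)=0$,
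$$\mu^{-1/2}\hat f(\sqrt\mu\,\omega)=\int_0^1\omega\cdot\nabla\hat f(t\sqrt\mu\,\omega)\,dt .$$
Hence $g$ and $g^2$ are bounded and $\frac\delta2$-Hölder on $[0,\infty)$, uniformly in $\phi$.

Define $\psi$ by $\hat\psi=\hat f/|\xi|^2$. As $|\hat\psi|\lesssim|\xi|^{-1}$ and $\hat f\in L^2$, we have $\hat\psi\in L^r$ for $1\le r<2$. By dominated convergence, $R_0(z)f\to\psi$ uniformly as $z\nearrow0$. At the same time $M(z)\phi=E\phi\to0$. Therefore
$$u\phi=-v\psi. \tag{6}$$
It follows that $\langle\phi,u\phi\rangle=-\langle f,\psi\rangle=-\int_0^\infty g^2$. For $\operatorname{Im}z>0$ we get
$$\langle\phi,M(z)\phi\rangle=\int_0^\infty\Big(\frac{\mu}{\mu-z}-1\Big)g(\mu)^2\,d\mu=z\int_0^\infty\frac{g(\mu)^2}{\mu-z}\,d\mu .$$
Letting $z\to\lambda+i0$ gives
$$k^{-2}\operatorname{Re}\langle\phi,M(\lambda)\phi\rangle=\mathrm{p.v.}\!\int_0^\infty\frac{g(\mu)^2}{\mu-\lambda}\,d\mu .$$

Split this integral at $\mu=k$, which is larger than $\lambda$. By Hölder continuity,
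$$\mathrm{p.v.}\!\int_0^k\frac{g(\mu)^2}{\mu-\lambda}\,d\mu=g(\lambda)^2\log(k^{-1}-1)+O(k^{\delta/2}).$$
The rest is at least $\int_k^\infty g(\mu)^2\mu^{-1}d\mu=\|\psi_>\|^2$, where $\hat\psi_>=1_{\{|\xi|^2>k\}}\hat\psi$. By (6) and $|\hat\psi|\lesssim|\xi|^{-1}$,
$$1=\|v\psi\|\le\|v\|_\infty\|\psi_>\|+\|v\|\,\|\psi-\psi_>\|_\infty\lesssim\|\psi_>\|+\sqrt k .$$
So $\|\psi_>\|\gtrsim1$, and the whole integral is $\gtrsim1+L\,g(\lambda)^2$. This is (5).

Finally, (6) gives $-\Delta\psi=f=-V\psi$, and $\psi\in L^p$ for all $p>2$ by the Hausdorff–Young inequality. If there is no p-resonance, then $\int_0^\infty g(\mu)^2\mu^{-1}d\mu=\|\psi\|^2<\infty$. This forces $g(0)=0$, so $g(\lambda)\lesssim k^\delta$. ∎

*Remark.* In [RTZ] the absence of p-resonances is written $T_3=0$, where $T_3=S_2-S_3$. There $S_2=\Pi$, and $S_3$ projects onto the $\phi\in N$ with $\int x\,v\phi\,dx=0$. So $T_3=0$ says exactly that $g(0)=0$ for all $\phi\in N$. This is the only form of the hypothesis that we use.

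**Proposition 2.** *For small $k$,*
$$\|\Gamma(\lambda)B(\lambda)\|\lesssim L^{-1}\qquad\text{and}\qquad\|(1-\Pi)B(\lambda)\|\lesssim1 .$$
*If there is no p-resonance, then also $\|B(\lambda)\|\lesssim k^{\delta-1}$.*

*Proof.* Let $h\in\mathfrak h$ be a unit vector and $\phi=B(\lambda)h$, so that
$$M(\lambda)\phi=\Gamma(\lambda)^*h. \tag{7}$$
Put $\phi_0=\Pi\phi$, $\phi_1=\phi-\phi_0$, and
$$X=k\|\phi_0\|,\qquad Y=\|\Gamma(\lambda)\phi_0\|,\qquad \sigma=\langle v,\phi\rangle=\langle v,\phi_1\rangle .$$
We have $\Gamma(0)^*h=cv$ with $|c|\le1$. Set $r=(\Gamma(\lambda)-\Gamma(0))^*h-E\phi$. By (1), (4a) and (4b), equation (7) becomes
$$T\phi+\ell\sigma v=cv+r,\qquad \|r\|\lesssim k^\delta\big(1+\|\phi_1\|+X\big). \tag{8}$$

*First pairing.* Since $\operatorname{Ran}T=(\ker T)^\perp$, either $v\in\operatorname{Ran}T$ or $v$ is not orthogonal to $\ker T$. In both cases there is a vector $\chi$, independent of $k$ and $h$, such that
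$$T\chi=av,\qquad a\in\{0,1\},\qquad b:=\langle\chi,v\rangle,\qquad (a,b)\neq(0,0).$$
Pairing (8) with $\chi$ gives $(a+\ell b)\sigma=cb+\langle\chi,r\rangle$. If $b\ne0$ then $|a+\ell b|\gtrsim L$, and if $b=0$ then $a=1$. Either way,
$$|\sigma|\lesssim L^{-1}+\|r\|.$$
Now (8) gives $\|T\phi\|\lesssim1+L\|r\|$, and (2) gives $\|\phi_1\|\lesssim1+L\|r\|$. Insert the bound on $r$. Since $Lk^\delta\to0$, the term containing $\|\phi_1\|$ can be absorbed, and
$$\|\phi_1\|\lesssim1+X,\qquad|\sigma|\lesssim L^{-1}+k^\delta(1+X). \tag{9}$$

*Second pairing.* Pairing (7) with $\phi_0$ and using $\Pi M(\lambda)=\Pi E$ gives
$$\langle\phi_0,M(\lambda)\phi_0\rangle=\langle\Gamma(\lambda)\phi_0,h\rangle-\langle\phi_0,E\phi_1\rangle .$$
By (5), (4b) and (9), $X^2+LY^2\lesssim Y+k^\delta X(1+X)$. Absorbing $k^\delta X^2$, we obtain
$$X^2+LY^2\lesssim Y+k^\delta X. \tag{10}$$

*Conclusion.* The right side of (10) is at most $(L^{-1}+k^{2\delta})^{1/2}(X^2+LY^2)^{1/2}$. Hence $X^2+LY^2\lesssim L^{-1}$, so $X\lesssim1$ and $Y\lesssim L^{-1}$. By (9), $\|\phi_1\|\lesssim1$ and $|\sigma|\lesssim L^{-1}$. Since $\|\Gamma(0)\phi_1\|\le|\sigma|$, (4a) gives
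$$\|\Gamma(\lambda)\phi\|\lesssim Y+|\sigma|+k^\delta\|\phi_1\|\lesssim L^{-1}.$$

If there is no p-resonance, Lemma 1 gives $Y\lesssim k^\delta X$. Then (10) gives $X\lesssim k^\delta$, and so $\|\phi\|\lesssim k^{\delta-1}$. ∎

By (F3), the first bound of Proposition 2 is **Theorem A**.

## 4. Proof of Theorem B

The assertions about $S(\lambda)-1$ have already been proved. From now on we identify $\mathcal H$ with $L^2(\mathbb R_+;\mathfrak h)$ through $F$. We write $\Gamma$ and $B$ for multiplication by $\Gamma(\lambda)$ and $B(\lambda)$, so that $S-1=-2\pi i\,\Gamma B$.

On $L^2(\mathbb R_+)$, with values in $\mathfrak h$ or in $\mathcal H$, define
$$(\Theta_\varepsilon\beta)(\mu)=\frac1{2\pi i}\int_0^\infty\frac{\beta(\lambda)}{\mu-\lambda-i\varepsilon}\,d\lambda .$$
This is the compression to $\mathbb R_+$ of the Fourier multiplier $e^{\varepsilon t}1_{\{t<0\}}$. So $\|\Theta_\varepsilon\|\le1$, and $\Theta_\varepsilon$ has a strong limit $\Theta$ as $\varepsilon\searrow0$.

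Steps 1 and 2 are standard computations, included for completeness. The threshold enters only in Step 3.

**Step 1. If $Ff$ has compact support in $(0,\infty)$, then**
$$(W_--1)f=-2\pi i\,\Gamma\,\Theta\,Bf. \tag{11}$$

Let $\zeta\in\mathcal H$ and $z=\lambda+i\varepsilon$. By Abel summation and Plancherel's theorem,
$$\langle\zeta,W_-f\rangle=\lim_{\varepsilon\searrow0}2\varepsilon\int_{-\infty}^0e^{2\varepsilon t}\langle e^{-itH}\zeta,e^{-itH_0}f\rangle\,dt=\lim_{\varepsilon\searrow0}\frac\varepsilon\pi\int_{\mathbb R}\langle R(\bar z)\zeta,R_0(\bar z)f\rangle\,d\lambda .$$
Take a compact interval $I\subset(0,\infty)$ whose interior contains the support of $Ff$. The part $\lambda\notin I$ contributes $O(\sqrt\varepsilon)$ by Cauchy–Schwarz, because
$$\frac\varepsilon\pi\int_{\mathbb R}\|R(\bar z)\zeta\|^2d\lambda=\|\zeta\|^2,\qquad\int_{\mathbb R\setminus I}\|R_0(\bar z)f\|^2d\lambda=O(1).$$
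Subtract the same formula for $V=0$ and use (F1). This gives
$$\langle\zeta,(W_--1)f\rangle=-\lim_{\varepsilon\searrow0}\int_I\langle\zeta,R_0(z)v\beta_\varepsilon(\lambda)\rangle\,d\lambda=-2\pi i\lim_{\varepsilon\searrow0}\langle\zeta,\Gamma\Theta_\varepsilon\beta_\varepsilon\rangle,$$
where
$$\beta_\varepsilon(\lambda)=1_I(\lambda)\,M(z)^{-1}\,\tfrac\varepsilon\pi\, vR_0(z)R_0(\bar z)f .$$
As a function of $\lambda$, $\frac\varepsilon\pi vR_0(z)R_0(\bar z)f$ is the Poisson integral of $\Gamma^*f$, so it converges to $\Gamma^*f$ in $L^2$. Also $M(z)^{-1}\to M(\lambda)^{-1}$ uniformly on $I$. Hence $\beta_\varepsilon\to Bf$ in $L^2$, and (11) follows.

**Step 2. On $L^2(\mathbb R_+;\mathfrak h)$, $\Theta=\frac12(1+\tanh(\pi A/2))$.**

In this representation $e^{itA}$ maps $f$ to $e^{-t}f(e^{-2t}\,\cdot)$. By Mellin inversion, any $f\in C_c^\infty(\mathbb R_+;\mathfrak h)$ can be written
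$$f(\lambda)=\int_{\mathbb R}\lambda^{s-1}m(\tau)\,d\tau,\qquad s=\tfrac12(1-i\tau),$$
with $m$ a Schwartz function. The operator $A$ multiplies $m$ by $\tau$. Euler's beta integral gives
$$\frac1{2\pi i}\int_0^\infty\frac{\lambda^{s-1}\,d\lambda}{\mu-\lambda-i\varepsilon}=-\frac{(i\varepsilon-\mu)^{s-1}}{2i\sin\pi s}\ \xrightarrow[\varepsilon\searrow0]{}\ \frac{\mu^{s-1}}{1-e^{-2\pi is}}=\frac{\mu^{s-1}}{1+e^{-\pi\tau}} .$$
These expressions are bounded by $\mu^{-1/2}$, since $\sin\pi s=\cosh(\pi\tau/2)$. Dominated convergence gives $\Theta=(1+e^{-\pi A})^{-1}$, which is the claim.

**Step 3. The bounded operator $K=W_--1-\Theta(S-1)$ is compact.**

By (11), $K=-2\pi i(\Gamma\Theta-\Theta\Gamma)B$ on functions with compact support in $(0,\infty)$. Therefore
$$\|K1_{(\Lambda,\infty)}\|\lesssim\sup_{\lambda>\Lambda}\|B(\lambda)\|\to0\qquad(\Lambda\to\infty).$$
It suffices to show that each $K1_{(0,\Lambda)}$ is Hilbert–Schmidt. By (3) and dominated convergence, its operator-valued kernel is
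$$-\frac{\Gamma(\mu)-\Gamma(\lambda)}{\mu-\lambda}\,B(\lambda)\,1_{(0,\Lambda)}(\lambda).$$
Again by (3),
$$\int_0^\infty\frac{\|\Gamma(\mu)-\Gamma(\lambda)\|_{\rm HS}^2}{(\mu-\lambda)^2}\,d\mu\lesssim\int_0^{\lambda+1}\frac{d\mu}{\mu+\lambda}+\int_{\lambda+1}^\infty\frac{d\mu}{(\mu-\lambda)^2}\lesssim\log(2+\lambda^{-1}). \tag{12}$$
Proposition 2 gives $\|B(\lambda)\|^2\lesssim\lambda^{\delta-1}$ near $0$. Hence
$$\|K1_{(0,\Lambda)}\|_{\rm HS}^2\lesssim\int_0^\Lambda\log(2+\lambda^{-1})\,\|B(\lambda)\|^2\,d\lambda<\infty .$$
This proves **Theorem B**. ∎

## 5. Supplement: the range $2<\rho\le4$

Choose $\delta=1/n$, with an integer $n\ge2$ so large that $2\delta<\rho-2$. Then $\langle x\rangle^\delta v\in L^2$. The assumption $\rho>4$ was used only for (4a)–(4c) and, through (3), for the compactness of $K1_{(0,\Lambda)}$. We prove these again.

**Proof of (4a).** Take Hilbert–Schmidt norms, using $|q(w)|\lesssim|w|^\delta$ and $|e^{it}-1|\lesssim|t|^\delta$.

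**Proof of (4c).** Let $\phi\in N$, $f=v\phi$ and $m_\alpha=\|\langle x\rangle^\alpha f\|_{L^1}$. By Cauchy–Schwarz, $m_\delta\lesssim\|\phi\|$. From $T\phi=0$ and $\int f=0$ we get
$$f(x)=\frac{V(x)}{2\pi}\int\log\frac{|x-y|}{\langle x\rangle}\,f(y)\,dy .$$
Let $0<\alpha\le1$. Since $\big||x-y|-\langle x\rangle\big|\le\langle y\rangle$ and $\log(1+t)\le t^\alpha/\alpha$,
$$\Big|\log\frac{|x-y|}{\langle x\rangle}\Big|\lesssim\langle y\rangle^\alpha\big(|x|^{-\alpha}+|x-y|^{-\alpha}\big).$$
Therefore
$$m_{\alpha+\delta}\lesssim m_\alpha\,\sup_y\int\langle x\rangle^{\alpha+\delta-\rho}|x-y|^{-\alpha}\,dx .$$
By the rearrangement inequality the supremum is attained at $y=0$. It is finite because $\rho-\delta>2$. Taking $\alpha=\delta,2\delta,\dots,1$ gives (4c).

**Proof of (4b).** On the two rays, $q'(w)$ is $O(|w\log w|)$ at $0$ and bounded at infinity, so $|q'(w)|\lesssim|w|^\delta$. With $\phi$ and $f$ as above, $\int f=0$ gives
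$$|(E\phi)(x)|=v(x)\Big|\int\big(q(k|x-y|)-q(k|x|)\big)f(y)\,dy\Big|\lesssim|k|^{1+\delta}\langle x\rangle^\delta v(x)\,m_{1+\delta}.$$
This bounds $E\Pi$. Replacing $q$ by $\bar q$ bounds $E^*\Pi$, and hence $\Pi E$.

**Compactness of $K1_{(0,\Lambda)}$.** Write $B=\Pi B+(1-\Pi)B$. By (4c) and $\dim N<\infty$, estimate (3) holds with $\Gamma(\cdot)\Pi$ in place of $\Gamma$. So the term with $\Pi B$ is Hilbert–Schmidt, exactly as in Step 3.

The function $(1-\Pi)B$ is bounded by Proposition 2. It remains to show that $(\Gamma\Theta-\Theta\Gamma)1_{(0,\Lambda)}$ is compact. If $v$ is replaced by $v1_{\{|x|<j\}}$ in the definition of $\Gamma$, then (3) holds, and this operator becomes Hilbert–Schmidt by (12). The replacement changes it in norm by $O(\|v1_{\{|x|\ge j\}}\|_{L^2})$, which tends to $0$ as $j\to\infty$.

This completes the proof of Theorems A and B for all $\rho>2$. ∎

**Theorem A fails for $\rho=2$.** Take $V(x)=\frac14|x|^{-2}1_{\{|x|>1\}}$. Let $\psi(r)$ be the radial solution at energy $k^2$ that equals $J_0(kr)$ for $r<1$. For $r>1$, the function $w=\sqrt r\,\psi$ solves $-w''=k^2w$. So it is a multiple of $\sin(k(r-1)+\theta)$, where
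$$k\cot\theta=\tfrac12+kJ_0'(k)/J_0(k)\to\tfrac12\qquad(k\searrow0).$$
Thus $\theta\to0$ modulo $\pi$. The free solution $\sqrt r\,J_0(kr)$ is asymptotic to a multiple of $\sin(kr+\pi/4)$, so the phase shift tends to $-\pi/4$ modulo $\pi$. On constant functions, $S(\lambda)$ therefore tends to $-i$.
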